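\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bs}{\backslash}
\newcommand{\vv}{{\,|\,}}
\newcommand{\op}{{\,\overline{|}\,}}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Tab}{Tab}

\begin{document}

\title{The Complexity of Type Raising in CCG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equivalence of combinatory categorial grammar (CCG) and tree-adjoining grammar, and the polynomial-time parsers for CCG, concern versions of CCG without type raising. The effect of adding this rule is determined. Every CCG with type raising and composition of bounded degree can be recognized in time $n^{O(\log n)}$. Under the exponential time hypothesis this is optimal, already for one fixed lexicon with unrestricted rules of degree at most~2. Unconditionally, the language of that lexicon is not multiple context-free, whereas type raising with rules of degree at most~1 yields only tree-adjoining languages.
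\end{abstract}

\maketitle

\section{Introduction}

Combinatory categorial grammar (CCG)~\cite{ste00} builds sentences from lexical categories by application, composition, substitution, and type raising. The last of these rules turns a category~$Z$ into $X/(X\bs Z)$ or $X\bs(X/Z)$, where $X$ is an arbitrary category. Together with composition, it underlies the CCG analyses of extraction, argument cluster coordination, and scrambling. CCG is usually counted among the mildly context-sensitive formalisms~\cite{jos85}, so in particular it is expected to be parsable in polynomial time.

The theorems behind this classification leave out type raising. Vijay-Shanker and Weir showed that CCG with application and bounded composition can be parsed in polynomial time~\cite{vw93} and generates the same strings as tree-adjoining grammar (TAG)~\cite{vw94}. Maletti and Schiffer~\cite{ms22} extended the equivalence to trees and showed that it needs neither lexicon entries for the empty string nor rules of degree above~2. It does need rule restrictions, since CCG without them is strictly weaker than TAG~\cite{kks15}. Schiffer, Kuhlmann, and Satta~\cite{sks22} added substitution and gave a parser that is also polynomial in the size of the grammar when the degree is fixed.

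Much less is known about type raising. Hoffman~\cite{hof93} observed that variables in lexical categories can lead beyond TAG. Komagata isolated a restricted class of grammars with raised categories for which the equivalence to TAG~\cite{kom97a} and polynomial parsing~\cite{kom97b} survive. Kuhlmann, Satta, and Jonsson~\cite[Section~1]{ksj18} point out that the polynomial algorithms do not support type raising, and they raise the possibility that the omitted rules make up for the power lost by dropping rule restrictions. We are not aware of any recognition algorithm for the general rule. It can be applied arbitrarily often without consuming input, and each use introduces a category of arbitrary size.

We determine the complexity of recognition, and it lies between the two expected answers. Every CCG with type raising can be recognized in time $n^{O(\log n)}$, with or without rule restrictions. Under the exponential time hypothesis (ETH), the exponent cannot be improved by more than a constant factor. Hence, under ETH, the problem is neither polynomial nor NP-hard. The lower bound holds for a single lexicon with the unrestricted rules of degree at most~2, and it only needs raising of six atomic lexical categories. Without any hypothesis, the language of this lexicon is not generated by any multiple context-free grammar. Degree~2 is the exact threshold, because with degree~1 all generated languages are tree-adjoining.

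Both bounds have the same source. Type raising lets a functor reach past arbitrarily many arguments, but only by consuming a fixed fraction of them, so a long argument sequence survives only logarithmically many such passes. For the upper bound we first show that categories in complete derivations have a very limited shape. This allows us to evaluate a derivation on an automaton with two stacks. Its runs are planar, and the shrinking of argument sequences gives them logarithmic radius, which permits dynamic programming. For the lower bound we use logarithmically many passes, each of which stores logarithmically many bits in its position.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $x^{\mathrm R}$ is the reversal of the string~$x$.

\subsection{Combinatory Categorial Grammar}

\emph{Categories} are built from a finite set~$A$ of \emph{atoms} with the left-associative slashes $/$ and~$\bs$. The symbol $|$ stands for either slash and $\overline{|}$ for its opposite. Every category has the form $a\vv_1Z_1\cdots\vv_rZ_r$ with \emph{target} $a\in A$ and \emph{arguments} $|_iZ_i$. The \emph{depth} of an argument is the number of arguments that follow it. If $\gamma$ is a sequence of arguments, then $X\gamma$ is the result of appending it to~$X$.

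Let $\delta=|_1Z_1\cdots\vv_dZ_d$. The \emph{binary schemata of degree~$d$} are
\[ X/Y\quad Y\delta\;\Rightarrow\;X\delta \qquad\text{(forward)},\qquad\qquad
   Y\delta\quad X\bs Y\;\Rightarrow\;X\delta \qquad\text{(backward)}. \]
Here $X\vv Y$ is the \emph{primary} and $Y\delta$ the \emph{secondary} category. We speak of \emph{application} if $d=0$ and of \emph{composition} otherwise. The \emph{raising schemata} are
\[ Z\;\Rightarrow\;X\vv(X\op Z). \]
A \emph{rule} is a schema with fixed slashes in which each variable is either left free, fixed to one category, or confined to the categories with a given target. It is \emph{unrestricted} if all variables are free. This includes the rule restrictions of~\cite{vw94,ms22}.

A \emph{$k$-CCG with type raising}~$\G$ consists of a finite set of rules, whose binary rules have degree at most~$k$, a set of initial atoms, and a \emph{lexicon} that assigns finitely many categories to each input letter. There are no entries for the empty string. We write $|\G|$ for the size of~$\G$. A \emph{derivation tree} is an ordered tree of categories in which each inner node follows from its children by an instance of a rule. A string \emph{derives}~$C$ if it has a sequence of lexical categories that labels the leaves of a derivation tree with root~$C$. The language $L(\G)$ consists of the strings that derive an initial atom.

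\begin{example}
Raise the atom $z$ to $b\bs y/(b\bs y\bs z)$. Forward composition of degree~2 combines $a/b$ with this category to $a\bs y/(b\bs y\bs z)$. A second raised $z$ gives $a\bs y\bs y/(b\bs y\bs z\bs y\bs z)$, and so on. In this way $a/b$ passes on any number of arguments $\bs y$, provided that each is accompanied by an argument~$\bs z$ that is consumed.
\end{example}

\subsection{Language Classes and Complexity}

The multiple context-free languages contain the tree-adjoining languages, are closed under intersection with regular languages, and have semilinear Parikh images~\cite{smfk91}. Well-nested multiple context-free grammars of dimension~2 generate only tree-adjoining languages (see~\cite{kan09}). ETH~\cite{ip01} states that, for some $\delta>0$, satisfiability of 3-CNF formulas with $\nu$~variables cannot be decided in time $O(2^{\delta\nu})$.

\section{Tame Categories}

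Without raising, all arguments in a derivation come from the lexicon. We show that raising changes this only for the last argument of a category.

\begin{definition}
\label{def:flat}
Fix a set of \emph{allowed targets} and a set of \emph{allowed arguments}. A category is \emph{flat} if its target and all its arguments are allowed. We require that $Z$ is flat or atomic whenever $|Z$ is allowed. The \emph{tame} categories form the least set that contains the flat categories and contains $X\vv C$ whenever $X$ is flat and $C$ is tame.
\end{definition}

\begin{lemma}
\label{lem:tame}
Consider a derivation tree whose root and leaves are flat. Then all its categories are tame, and the output of every application is flat. In every composition with primary $X\vv Y$ and secondary $Y\gamma\vv'Z$, the categories $X\gamma$ and $Y\gamma$, and hence $X$ and $Y$, are flat.
\end{lemma}

\begin{proof}
The \emph{good} categories form the least set that contains the flat ones and contains $X\vv(Y\vv'C)$ whenever $C$ is good and flatness of~$Y$ implies flatness of~$X$. They have two properties.
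\begin{enumerate}[label=(\alph*)]
\item If $X\vv Y$ is good and $Y$ is flat, then $X$ is flat.
\item If $X\vv Y$ and $Y$ are good, then $X$ is flat and $Y$ is tame.
\end{enumerate}
Property (a) is immediate. We prove (b) by induction on the size of~$Y$. If $X\vv Y$ is flat, then $X$ is flat and $Y$ is flat or atomic, and good atoms are flat. Otherwise $Y=Y'\vv'C$ with $C$ good, and the induction hypothesis shows that $Y'$ is flat and $C$ is tame. So $Y$ is tame and $X$ is flat.

Next we show, from the leaves upwards, that all categories in the tree are good. Raising preserves goodness by definition, and outputs of applications are flat by~(b). Consider a composition as in the statement. By~(a), flatness of $Y\gamma$ implies flatness of~$X\gamma$. So if the secondary is flat, then so is the output $X\gamma\vv'Z$. Otherwise $Z=Y'\vv''C$ with $C$ good, where flatness of~$Y'$ implies that of~$Y\gamma$ and thus that of~$X\gamma$. Again the output is good.

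Finally we show tameness from the root downwards. If $X\vv C$ is tame, then $X$ is flat and $C$ is tame or atomic. Hence the input of a raising with tame output is tame or atomic, and being good, it is tame. Both inputs of an application are tame by~(b). Suppose that the output $X\gamma\vv'Z$ of a composition is tame, so that $X\gamma$ is flat. Either the secondary is flat, or $Z=Y'\vv''C$ as above. In the latter case $Z$ is tame, so $Y'$ is flat and therefore $Y\gamma$ is flat. In both cases $Y\gamma$ is flat and both inputs are tame.
\end{proof}

\section{Two-Stack Automata}

A \emph{two-stack automaton} has finitely many states, among them an initial and a different final one, a \emph{data stack}, and a \emph{call stack}. It reads no input. Each transition changes the state and may push or pop one given symbol on one stack. An \emph{accepting run} leads from the initial to the final state and begins and ends with empty stacks. A run of length~$N$ has \emph{steps} $1,\dots,N$ and \emph{instants} $0,\dots,N$, where step~$i$ leads from instant $i-1$ to instant~$i$.

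\begin{definition}
Each push on the data stack creates a new \emph{cell}, and each push on the call stack creates a new \emph{frame}. An additional cell~$\bot$ and an additional \emph{root frame} count as the tops of the empty stacks. The \emph{contact graph} of a run has the cells and frames as vertices. For each instant it has an edge between the top cell and the top frame. The \emph{radius} of the run is the largest distance of a vertex from~$\bot$.
\end{definition}

Existence of an accepting run is undecidable in general, but runs of small radius can be found. The next proof combines two known ideas: deciding emptiness for multi-stack automata on runs of small tree-width~\cite{mp11}, and bounding the tree-width of a planar graph by its radius~\cite{rs84}. We give it in full because we need the dependence on the radius.

\begin{lemma}
\label{lem:dp}
Given a two-stack automaton of size~$s$ and integers $N,D\ge1$, one can compute in time $(sN)^{O(D)}$ an answer that is ``no'' if there is no accepting run, and ``yes'' if there is an accepting run of length at most~$N$ and radius at most~$D$.
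\end{lemma}

\begin{proof}
By trying all lengths, we may look for runs of length exactly~$N$. A \emph{label} consists of a state and two stack heights in $\{0,\dots,N\}$. An instant~$i$ is a \emph{boundary} of $E\subseteq[N]$ if exactly one of $i$ and $i+1$ lies in~$E$. A \emph{fragment} is a set~$E$ with a label for each boundary. It is \emph{realizable} if one can label the other instants next to steps of~$E$, assign matching transitions to these steps, and pair off the pushes and pops in~$E$. Partners must agree in stack, symbol, and level (the height after the push or before the pop), and the push must come first.

The algorithm starts with all realizable fragments that consist of one step without stack operation, or of one push and one pop. It then repeatedly forms unions of disjoint fragments whose labels agree on common boundaries. Such unions are realizable. Only fragments with at most $8D+16$ boundaries are kept. Since $E$ is determined by its boundaries, there are $(sN)^{O(D)}$ of them. The answer is ``yes'' if $[N]$ is obtained with the initial and the final state and with heights~$0$.

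In that case the assigned transitions form an accepting run. Indeed, on each stack and level the pushes and pops alternate, beginning with a push. The last push can only be paired with the last pop, and so on backwards. Hence every pop finds the symbol that it expects.

Conversely, consider an accepting run of radius at most~$D$. Place its steps in order on a circle, so that the arcs between them are the instants, with $0$ and $N$ identified. Join each push to its pop, inside the circle for the data stack and outside for the call stack. No two of these curves cross. The faces inside are the cells, the faces outside are the frames, and each arc separates the top cell from the top frame. Contracting the curves gives a connected plane multigraph~$P$ of degree at most~4, whose dual is the contact graph.

Take a breadth-first spanning tree of the dual, rooted at~$\bot$. The edges of~$P$ whose duals are not in this tree form a spanning tree of~$P$, which we root arbitrarily. For a non-root vertex~$v$, the edges leaving the subtree of~$v$ are dual to a fundamental cycle of the breadth-first tree, so there are at most $2D+1$ of them. Hence the set~$E_v$ of steps in that subtree has at most $2D+3$ boundaries. For every vertex~$v$, the set $E_v$ is the union of the steps of~$v$ and at most four sets~$E_{v'}$. All partial unions have at most $4(2D+3)+4$ boundaries. So the algorithm builds every~$E_v$ with its labels from the run, and in particular~$[N]$.
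\end{proof}

\section{Automaton Construction}
\label{sec:automaton}

In this section, $\G$ is a $k$-CCG with type raising, where $k\ge1$, and $w$ is a string of length~$n$.

A category is \emph{small} if it is an atom or a subterm of a category that occurs in the lexicon or as a fixed value in a rule. In Definition~\ref{def:flat} we allow all targets and all arguments $|Z$ with $Z$ small. Then small categories are flat. The \emph{signature} $\sig(C)$ is $C$ itself if $C$ is small, and otherwise it is a marked copy of the target of~$C$. The signature of $X\vv Y$ depends only on $\tau=\sig(X)$, the slash, and $\sigma=\sig(Y)$. We denote it by $\tau\vv\sigma$. Whether $\G$ permits an instance of a schema depends only on the slashes and on the signatures of the values of the variables.

A \emph{span} is a nonempty interval of positions of~$w$. We write $I\vdash C$ if the substring at~$I$ derives~$C$, and we let $\Tab(I)$ be the set of small~$C$ with $I\vdash C$. If the output of a raising is small, then so is its input. Hence $\Tab(I)$ is the closure, under raisings with small output, of the small categories that are lexical for~$I$ or have a derivation ending in a binary rule.

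We compute the sets $\Tab(I)$ by increasing length. Fix a span~$I_0$ of length at least~2 and a small category~$C_0$. Assume that $\Tab(I)$ is known for all proper subspans~$I$, and treat $\Tab(I_0)$ as empty for the moment. We describe an automaton $\mathcal A(I_0,C_0)$ as a nondeterministic recursive program.

The program has one \emph{register}, which holds a flat category. Its arguments lie on the data stack with the last one on top, each stored with the signature of the category beneath it. The state holds the signature of the whole category. To \emph{overwrite} a small category means to pop all its arguments, change the atom, and push the new arguments. A \emph{call} pushes the return point and the local variables on the call stack, and returning pops them. To \emph{continue as} another call only changes the state.

There is one procedure $F(I,\tau,|,\sigma,J)$, where $I$ is a span, $\tau$ and $\sigma$ are signatures, and $J$ is a span or the symbol~$*$. It applies a functor derived from~$I$ to an argument. If $J=*$, then the argument is the category~$Y$ in the register, and $\sig(Y)=\sigma$. Otherwise the argument is to be derived from~$J$, and the register initially holds an arbitrary atom. To \emph{split $I$ for}~$|_1$ means to cut it into spans $I_1$ and $I_2$, with $I_1$ on the left if and only if $|_1$ is~$/$.

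\begin{definition}
\label{def:F}
The procedure $F(I,\tau,|,\sigma,J)$ chooses one of the following alternatives and blocks if a condition fails.
\begin{enumerate}
\item $J\ne*$ and $\sigma\in\Tab(J)$. Overwrite the register by~$\sigma$ and continue as $F(I,\tau,|,\sigma,*)$.
\item $J=*$ and $\tau\vv\sigma\in\Tab(I)$. Overwrite the register by~$\tau$.
\item $J=*$ and $\sigma$ is small. Choose $|_1$ and~$\sigma_1$ such that $\G$ permits the application with slash~$|_1$, secondary signature~$\sigma_1$, and output signature $\tau\vv\sigma$. Split $I$ for~$|_1$, empty the data stack, and call $F(I_1,\tau\vv\sigma,|_1,\sigma_1,I_2)$. Then remove the argument $|\sigma$ and check that the signature is~$\tau$.
\item Choose $\tau_1$, $|_1$, $\sigma_1$, and a sequence $\gamma$ of at most $k-1$ allowed arguments with $\tau_1\gamma=\tau$. It is required that $\G$ permits the composition of $X_1\vv_1Y_1$ with $Y_1\gamma\vv Y$ when $X_1,Y_1,Y$ have the signatures $\tau_1,\sigma_1,\sigma$. Split $I$ for~$|_1$ and call $F(I_2,\sigma_1\gamma,|,\sigma,J)$. Remove $\gamma$ and check that the signature is~$\sigma_1$. Call $F(I_1,\tau_1,|_1,\sigma_1,*)$ and append~$\gamma$.
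\item $J\ne*$. Choose $\sigma'$ with $\sigma=\tau\op\sigma'$ such that $\G$ permits $Z\Rightarrow X\vv(X\op Z)$ when $X,Z$ have the signatures $\tau,\sigma'$. Continue as $F(J,\tau,\overline{|},\sigma',I)$.
\item $J=*$. Remove the last argument and check that it is $\overline{|}Z$ with $Z\in\Tab(I)$. Check that the remaining category~$X$ has signature~$\tau$ and that $\G$ permits $Z\Rightarrow X\vv(X\op Z)$.
\end{enumerate}
The main program has two options. It may choose a permitted application with output~$C_0$, slash~$|_1$, and secondary signature~$\sigma_1$, split $I_0$ for~$|_1$, and call $F(I_1,C_0,|_1,\sigma_1,I_2)$. If $C_0=X\vv Y$, it may instead put $Y$ into the register and call $F(I_0,X,|,Y,*)$. Afterwards it empties the data stack and accepts.
\end{definition}

The automaton has size $n^{O(1)}|\G|^{O(k)}$. Alternative~(5) is what makes unbounded raising manageable: functor and argument exchange their roles, and the raised category is never written down.

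\subsection{Relating Derivations and Runs}

\begin{lemma}
\label{lem:sound}
Suppose that $F(I,\tau,|,\sigma,J)$ returns with $X$ in the register. Then $\sig(X)=\tau$ and $I\vdash X\vv Y$, where $Y$ is the initial register content if $J=*$, and otherwise some category with $\sig(Y)=\sigma$ and $J\vdash Y$. Consequently, $I_0\vdash C_0$ if $\mathcal A(I_0,C_0)$ has an accepting run.
\end{lemma}

\begin{proof}
We use induction on the length of the execution. Alternatives (1), (2), and~(6) are immediate. In~(3) the inner call returns $X\vv\sigma$ with $I_1\vdash(X\vv\sigma)\vv_1Y_1$ and $I_2\vdash Y_1$, so application gives $I\vdash X\vv\sigma$. In~(4) the first call returns some $Y_1\gamma$ with $I_2\vdash Y_1\gamma\vv Y$, and the second returns $X_1$ with $I_1\vdash X_1\vv_1Y_1$. Composition gives $I\vdash X_1\gamma\vv Y$. In~(5) we obtain $J\vdash X\op Z$ and $I\vdash Z$ with $\sig(Z)=\sigma'$. Raising gives the claim for $Y=X\op Z$. The last statement follows because a small category is determined by its signature.
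\end{proof}

\begin{lemma}
\label{lem:complete}
If $I_0\vdash C_0$ by a derivation that ends in a binary rule, then $\mathcal A(I_0,C_0)$ has an accepting run with at most $2n$ calls and of length $n^{O(1)}|\G|^{O(k)}$.
\end{lemma}

\begin{proof}
Cut off the derivation tree below every non-root node with a small category. Each leaf of the resulting tree belongs to a proper subspan~$I$ and has its category in $\Tab(I)$. Lemma~\ref{lem:tame} applies to this tree. Let $u$ be a node with span~$I$ and category $X\vv Y$. We claim that $F(I,\sig(X),|,\sig(Y),J)$ can return~$X$ in each of two situations:
\begin{enumerate}[label=(\roman*)]
\item $J=*$ and the register holds $Y$, which is flat;
\item $J$ is the span of a node~$v$ with category~$Y$, and $J$ is disjoint from~$I$.
\end{enumerate}
The proof is by induction on the total size of the subtrees at $u$ and~$v$. If $Y$ is small in situation~(ii), then $v$ is a leaf and alternative~(1) leads to situation~(i). In the remaining cases we look at~$u$.

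If $u$ is a leaf or the output of an application, then $X\vv Y$ is flat. So $Y$ is small and we are in situation~(i). We use~(2) for a leaf. For an application we use~(3), with claim~(ii) for the two children.

If $u$ is the output of a composition, then its children are $X_1\vv_1Y_1$ and $Y_1\gamma\vv Y$, where $Y_1\gamma$ is flat. We use~(4), with the present claim for the secondary and claim~(i) for the primary.

If $u$ is raised from a child~$u'$ with category~$Z$, then $Y=X\op Z$. In situation~(ii) we use~(5), with claim~(ii) for the functor~$v$ and the argument~$u'$. In situation~(i) the category $Z$ is small because $Y$ is flat. So $u'$ is a leaf and we use~(6).

The claim yields an accepting run. Each of the fewer than $n$ binary nodes is treated once, so there are at most $2n$ calls. A call executes (5) some number of times, then (1) at most once, and then one other alternative. Hence the run has $O(n(k+|\G|))$ stack operations. Between two of them we can cut out any loop that repeats a state, which gives the bound on the length.
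\end{proof}

\subsection{The Radius of a Run}

\begin{lemma}
\label{lem:radius}
An accepting run of $\mathcal A(I_0,C_0)$ with at most $2n$ calls has radius at most $2k\ln(2kn)+7$. If $k=1$, then its radius is at most~$5$.
\end{lemma}

\begin{proof}
All distances are measured from~$\bot$. A frame is adjacent to every cell that it pushes or pops. The root frame and the frames that execute (1), (2), or~(3) see the empty data stack, so they have distance~1. All other pushes are made by frames that execute~(4) with nonempty~$\gamma$.

Let $f$ be such a frame, and let $c$ be the top cell after $f$ has removed~$\gamma$. Then $f$ makes a call with $J=*$. If that call chooses~(4), it begins with another call with $J=*$ and leaves the data stack untouched until then. So we reach a frame adjacent to~$c$ that executes (2), (3), or~(6). In the first two cases $c$ has distance at most~2 and $f$ has distance at most~3. In the last case the next operation on the data stack pops~$c$, and we call $f$ a \emph{gate}. Its \emph{inputs} are $c$ and the $|\gamma|$ cells that it removed. Its \emph{outputs} are the $|\gamma|$ cells that it pushes. All of them are adjacent to~$f$.

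We have shown that every cell of distance greater than~4 is an output of a gate. If $k=1$, there are no gates and we are done. Let $k\ge2$. No cell is an input of two gates, because a cell is popped only once. If it is popped in~(4), then it belongs to the frame that pops it. If it is popped in~(6), then it belongs to the frame that made the preceding data operation. Moreover, a gate has at least $k/(k-1)$ times as many inputs as outputs.

Suppose that some cell has distance greater than $2r+4$. Let $S_0$ consist of this cell, and let $S_{i+1}$ be the set of inputs of all gates with an output in~$S_i$. For $i\le r$ the cells of~$S_i$ have distance greater than $2(r-i)+4$, so they are outputs of gates. Hence $|S_{i+1}|\ge\frac{k}{k-1}|S_i|$. There are at most $2kn$ outputs in total, so $(\frac k{k-1})^r\le 2kn$ and thus $r\le k\ln(2kn)$. Therefore all cells have distance at most $2k\ln(2kn)+6$, and every frame is adjacent to a cell.
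\end{proof}

\section{CCG Construction}
\label{sec:lower}

We turn to the lower bound. Let $\Gamma=\{a,b,e,o,0,1\}$ and $B=\{0,1\}$, and consider the regular language
\[ L_0=a^*\,B^*\,(o\,B^*1B^*)^*\,o\,B^*\,b^*\,e . \]
The stretches between consecutive letters~$o$ of a word are its \emph{rounds}, numbered from~0. So every round of a word of~$L_0$ contains a~$1$. Fix a finite automaton for~$L_0$ without $\varepsilon$-transitions, with state set~$Q$, initial state~$q_0$, and a single final state $q_f\neq q_0$.

\begin{definition}
\label{def:lexicon}
The input letters are $\Gamma\cup\{t,c,s\}$. The atoms are $\Gamma\cup Q\cup\{g,S\}$, and $S$ is initial. The lexicon is
\begin{align*}
z&\mapsto z\quad\text{for } z\in\Gamma, & t&\mapsto q_0\bs g,\\
c&\mapsto q'\bs z\bs q\quad\text{for each transition }(q,z,q'), & s&\mapsto S\bs(q_f\bs g).
\end{align*}
Let $\mathcal H$ be any 2-CCG with type raising that has this lexicon, all unrestricted binary rules of degree at most~2, and the rules $z\Rightarrow X/(X\bs z)$ for $z\in\Gamma$. It may have any further raising rules, including the unrestricted ones.
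\end{definition}

The letters $c$ guess a word of~$L_0$ as an argument sequence, and the letters of~$\Gamma$ consume it. The argument $\bs g$ prevents this sequence from being raised, and thereby controls word order without rule restrictions.

\begin{definition}
Let $x=x_1\cdots x_N$ and $\beta$ be words over~$\Gamma$ of the same length. A \emph{schedule} deletes the positions of~$\beta$ one by one, the $i$-th being a position with letter~$x_i$. Its $i$-th \emph{depth}~$d_i$ is the number of positions to the left of that one that are still present. The schedule is \emph{slow} if $d_{i+1}\le d_i+1$ for all~$i$. We say that $x$ \emph{erases}~$\beta$ if there is a slow schedule.
\end{definition}

\begin{example}
The word $a1booe$ erases $ao1obe\in L_0$ with the depths $0,1,2,0,0,0$.
\end{example}

\subsection{Relating Derivations and Schedules}

We represent $z_1\cdots z_N$ by the arguments $\bs z_N\cdots\bs z_1$, so that the two notions of depth agree.

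\begin{lemma}
\label{lem:derive}
If $x$ erases some $\beta\in L_0$ by a slow schedule with $d_1=0$, then $x^{\mathrm R}\,t\,c^{|x|}\,s\in L(\mathcal H)$.
\end{lemma}

\begin{proof}
Suppose that $X$ arises from $Y$ by deleting arguments $\bs x_1,\dots,\bs x_\ell$ in this order, at depths with $d_1=0$ and $d_{i+1}\le d_i+1$. We show by induction that $x_\ell\cdots x_1$ derives $X/Y$. For $\ell=1$ this is a raising. Otherwise let $j\ge2$ be the last index with $d_j\le1$. Write the category after $j-1$ deletions as $Y_1\gamma$ with $|\gamma|=d_j$. The remaining deletions do not touch~$\gamma$, so $X=X_1\gamma$. By induction, $x_\ell\cdots x_j$ derives $X_1/Y_1$ and $x_{j-1}\cdots x_1$ derives $Y_1\gamma/Y$. Forward composition gives $X/Y$.

Now let $\beta=z_1\cdots z_N$ and $Y=q_f\bs z_N\cdots\bs z_1$. Then $x^{\mathrm R}$ derives $q_f/Y$. Choose the categories of $c^N$ along an accepting path for~$\beta$. Backward compositions from right to left show that $tc^N$ derives $Y\bs g$. Forward composition gives $q_f\bs g$, and application of the category of~$s$ gives~$S$.
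\end{proof}

\begin{lemma}
\label{lem:schedule}
Let $x\in(\Gamma\setminus\{e\})^*e$. If $x^{\mathrm R}\,t\,c^{\ell}\,s\in L(\mathcal H)$ for some~$\ell$, then $x$ erases a word of~$L_0$.
\end{lemma}

\begin{proof}
Fix a derivation tree. We apply Lemma~\ref{lem:tame}, allowing all targets except~$g$, the arguments $\bs p$ with $p\in\Gamma\cup Q\cup\{g\}$, and the argument $\bs(q_f\bs g)$. In particular, no node has target~$g$.

The \emph{chain} of a category~$C$ is the sequence $C_0=C,C_1,\dots,C_h$ in which $C_{i+1}$ is the category in the last argument of~$C_i$ and $C_h$ is an atom. We call $h$ the \emph{length} and $C_h$ the \emph{end} of~$C$. Raising puts two new entries in front of the chain. The output of a composition has the same entries $C_1,\dots,C_h$ as its secondary. In an application, the chain of the secondary is that of the primary without its first entry. In a flat category, the entries $C_1,\dots,C_h$ are atoms or $q_f\bs g$, so $h\le2$.

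\emph{Nodes to the left of~$t$.} Their leaves have length~0. By induction, they all have even length and none is the output of an application. Consider such a node with yield $x_j\cdots x_i$ and category $X\vv Y$, where $Y$ is flat. We claim that the slash is~$/$ and that $X$ arises from~$Y$ by deleting $\bs x_i,\dots,\bs x_j$ in this order, at depths that start with~0 and increase by at most~1 at a time.

The length of $Y$ is odd and hence~1. If the node is raised, then its child has length~0 and is a leaf. Since $Y$ is flat, we get $Y=X\bs x_i$, and the claim holds. Otherwise the node is composed from $X_1\vv_1Y_1$ and $Y_1\gamma\vv Y$, where $Y_1$ is flat and $|\gamma|\le1$. The claim holds for both children by induction, so the primary is on the left. We perform the deletions of the secondary and then those of the primary. The latter have their depths increased by~$|\gamma|$, so they start at depth at most~1. This proves the claim.

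\emph{Nodes to the right of~$t$.} By induction, each has odd length and end in~$Q$, or even length and end~$g$, and none is the output of an application. Consider such a node with category $X\vv Y$, where $Y$ has its target in~$Q$ and only arguments $\bs z$ with $z\in\Gamma$. The end is not in~$\Gamma$, so $Y$ is a state~$q$. We claim that the category is $q'\bs z_j\cdots\bs z_1\bs q$ for a path from $q$ to~$q'$ labeled $z_1\cdots z_j$.

The node has length~1, so it is not raised. The claim holds for leaves. In a composition it holds for the secondary by induction. The primary then satisfies the hypothesis as well, and the two paths are concatenated.

\emph{The ancestors of~$t$.} We follow the path from~$t$ towards the root until the category $q_f\bs g$ appears, and we maintain the following invariant. The current node has a category $q\gamma'\bs g$. There is a word~$\beta$ labeling a path from $q_0$ to~$q$ such that $\gamma'$ represents what is left of~$\beta$ after deleting $x_1,\dots,x_i$ at depths that increase by at most~1 at a time. Here $x_i\cdots x_1$ is the part of~$x^{\mathrm R}$ below the node. The invariant holds at~$t$. Suppose that it holds at a node~$v$ with category $C\ne q_f\bs g$.

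First, $C$ does not occur at an odd index of the chain of any node. This is clear for leaves and outputs of applications, which are flat, and it is inherited by compositions. A raising could only create an occurrence at index~1, but then its input would be~$g$.

Now let $u$ be any node with $C$ on its chain. It is not an input of an application, since otherwise the other input would be~$g$ or have $C$ at an odd index. Nor is $u$ the primary $X\vv Y$ of a composition. Indeed, $Y$ is flat there, so $C$ cannot occur at index~0 or at an index greater than~1, and index~1 is odd. Thus $u$ is raised or is the secondary of a composition. If $v$ were raised, then by induction all its proper ancestors would have $C$ at an index of at least~2. This is impossible because the root is an atom.

So $v$ is the secondary of a composition with a primary $X\vv Y$, where $C=Y\gamma\bs g$ and $|\gamma|\le1$. If the primary lies to the left, then it performs the next deletions, starting at depth $|\gamma|\le1$. If it lies to the right, then $Y=q$, and the primary extends $\beta$ at its right end along a path. This does not change the earlier depths. In both cases the invariant is preserved.

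Since the root is~$S$, we must reach $q_f\bs g$. At that point a prefix of~$x$ has erased a word of~$L_0$. This word contains~$e$, so the prefix is all of~$x$.
\end{proof}

\subsection{Encoding Satisfiability}

Let $W_j=2^{j-1}$. For $\rho\ge1$ and $y_1,\dots,y_m\in B^*$ we consider the word
\begin{equation}
\label{eq:x}
x=u_m\cdots u_1\,o^{\rho+1}e\qquad\text{with}\qquad u_j=a^{W_j}\,y_j\,b .
\end{equation}
Each $u_j$ will make one pass over~$\beta$.

\begin{lemma}
\label{lem:merge}
Let $\mu_0=o^{\rho+1}$. Suppose that each $\mu_j$ arises from $\mu_{j-1}$ by inserting the letters of~$y_j$ in order, at least one between any two neighboring letters. Then $x$ erases $a^{2^m-1}\mu_m\,b^m e$ by a slow schedule with $d_1=0$.
\end{lemma}

\begin{proof}
Before $u_j$ is processed, the remaining word is $a^{2W_j-1}\mu_j\,b^je$. From left to right, delete every other~$a$ beginning with the first, then the letters of~$y_j$, and then the first~$b$. This starts at depth~0 and never skips two positions in a row. Finally, delete $\mu_0e$ at depth~0.
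\end{proof}

The next statement shows that every slow schedule is close to one of this kind.

\begin{lemma}
\label{lem:gaps}
Consider a slow schedule by which $x'\,a\,y\,b\,x''$ erases $\beta\in L_0$, where $y\in B^*$. Call a position a \emph{survivor} if it is deleted by a letter of $B\cup\{o\}$ in~$x''$, and let $M\ge1$ be their number. Let \emph{gap}~$v$ consist of the other positions that have exactly $v$~survivors to their left, and call it \emph{inner} if $0<v<M$. Put $\kappa=|y|-(M-1)$.
\begin{enumerate}[label=(\roman*)]
\item The letters of $y$ hit every inner gap. Hence $\kappa\ge0$, and at most $\kappa$ inner gaps are hit more than once.
\item If the $n_v$-th letter of~$y$ is the first to hit the inner gap~$v$, then $v\le n_v\le v+\kappa$.
\item If the gaps $v$ and $v+1$ are inner and gap~$v$ is hit once, then $n_{v+1}=n_v+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the form of~$L_0$, the displayed~$a$ is deleted in gap~0 and the displayed~$b$ in gap~$M$. If a deleted position lies to the right of the previous one, then the number of remaining positions between them is the difference of the depths, which is at most~1. So the gap number increases by at most~1 from one letter of $ayb$ to the next. Hence the inner gaps are first hit in increasing order, which gives (i) and~(ii). Also, the letter before the first hit of gap $v+1$ hits gap~$v$, which gives~(iii).
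\end{proof}

In the reduction, each pass stores an assignment to a group of variables in its offset against the rounds. A pass can change its offset only a limited number of times, so we repeat the formula until one copy sees no change. This use of groups and repetitions follows Lokshtanov, Marx, and Saurabh~\cite{lms18}.

\begin{lemma}
\label{lem:sat}
From a 3-CNF formula~$\varphi$ with $\nu$ variables and without repeated clauses one can compute, in time $2^{O(\sqrt\nu)}$, a string that belongs to $L(\mathcal H)$ if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\varphi_0,\dots,\varphi_{p-1}$ be the clauses, so that $p=O(\nu^3)$. Let $m=\lceil\sqrt\nu\,\rceil+1$ and $\Delta=2^{m-1}$. Split the variables into groups $2,\dots,m$ of at most $m-1$ variables each. List the assignments of each group under the numbers $0,\dots,\Delta-1$, with repetitions if necessary. Put
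\[ \kappa_1=0,\quad \kappa_j=\Delta W_j\ \ (j\ge2),\quad \Lambda=m\Delta,\quad h=1+\textstyle\sum_j\kappa_j,\quad \rho=hp\Lambda . \]
Define $E_0=0$ and $E_j=2E_{j-1}+\kappa_j$. Then $E_j=(j-1)\Delta W_j<\Lambda W_j$ for $j\in[m]$. Finally let $M_j=2^j\rho+1+E_j$.

Let $f_1(i)=0$ if $\Lambda$ divides~$i$, and $f_1(i)=1$ otherwise. For $j\ge2$, $\ell\ge0$, and $0\le r<\Lambda$, let $f_j(\Lambda\ell+r)$ be~1 if assignment number $r\bmod\Delta$ of group~$j$ makes a literal of $\varphi_{\ell\bmod p}$ true, and~0 otherwise. Let $y_j$ be the prefix of
\[ 0^{W_j-1}f_j(0)\;0^{W_j-1}f_j(1)\;0^{W_j-1}f_j(2)\cdots \]
of length $M_j-M_{j-1}=M_{j-1}-1+\kappa_j$. With $x$ as in~\eqref{eq:x}, the output is $x^{\mathrm R}tc^{|x|}s$. Its length is $p\,2^{O(m)}$.

We say that $y_j$ has \emph{offset}~$O$ in round~$i$ if the letters that it contributes to this round are the $W_j$ letters that follow its first $O+iW_j$ letters. Exactly one of their indices is a multiple of~$W_j$. Hence
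\begin{equation}
\label{eq:window}
\text{they contain a $1$ if and only if } f_j\bigl(i+\lfloor O/W_j\rfloor\bigr)=1 .
\end{equation}

Suppose that the assignments with the numbers $r_2,\dots,r_m$ satisfy~$\varphi$. We build $\mu_j$ from $\mu_{j-1}$, which has length~$M_{j-1}$, by inserting $\alpha_j$ letters of~$y_j$ in front, one letter between any two neighbors, and $\kappa_j-\alpha_j$ letters at the end. Then $y_j$ has the same offset~$O_j$ in all rounds, namely $\alpha_j$ plus the number of letters before the first~$o$ in~$\mu_{j-1}$. We have $O_j\le\kappa_j+E_{j-1}\le E_j$. So $O_1=0$ and $\lfloor O_j/W_j\rfloor<\Lambda$. For $j\ge2$ we can choose $\alpha_j$ such that $\lfloor O_j/W_j\rfloor\equiv r_j\pmod\Delta$. By~\eqref{eq:window}, round $\Lambda\ell$ receives a~$1$ from a group that satisfies $\varphi_{\ell\bmod p}$, and every other round receives a~$1$ from~$y_1$. By Lemmas \ref{lem:merge} and~\ref{lem:derive}, the output is in $L(\mathcal H)$.

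Conversely, suppose that the output is in $L(\mathcal H)$. By Lemma~\ref{lem:schedule}, $x$ erases some $\beta\in L_0$. We apply Lemma~\ref{lem:gaps} to each~$y_j$, with $M=M_{j-1}$ and $\kappa=\kappa_j$. All gaps within rounds are inner. Call a round \emph{clean} if, for every~$j$, each gap of~$y_j$ within it is hit once. By induction on~$j$, every round contains at least $W_j$ gaps of~$y_j$, and a clean round contains exactly~$W_j$. At most $h-1$ rounds are not clean. So there are $p\Lambda$ consecutive clean rounds. Let $i_0$ be the first of them.

Let $v$ be the number of survivors for~$y_j$ that lie to the left of the letter~$o$ that opens round~$i_0$. Counting survivors in the earlier and in the later rounds gives
\[ i_0W_j\le v\le M_{j-1}-1-(\rho-i_0)W_j=i_0W_j+E_{j-1}. \]
The first gap in round~$i_0$ has the number $v+1$. By Lemma~\ref{lem:gaps}(ii), we have $n_{v+1}-1=i_0W_j+O_j$ with $0\le O_j\le E_{j-1}+\kappa_j\le E_j$. By Lemma~\ref{lem:gaps}(iii), $y_j$ has offset~$O_j$ in all our clean rounds. Put $r_j=\lfloor O_j/W_j\rfloor$, so that $r_1=0$ and $r_j<\Lambda$.

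Among our rounds are the rounds $\Lambda\ell$ for $p$ consecutive values of~$\ell$. Each of them contains a~$1$. By~\eqref{eq:window}, it does not come from~$y_1$, so $f_j(\Lambda\ell+r_j)=1$ for some $j\ge2$. Hence the assignments with the numbers $r_j\bmod\Delta$ satisfy all clauses.
\end{proof}

\section{Complexity and Expressive Power}

We can now prove the two main theorems.

\begin{theorem}
\label{thm:upper}
Fix $k$. Given a $k$-CCG~$\G$ with type raising and a string~$w$ of length $n\ge2$, one can decide in time $(n\,|\G|)^{O(\log n)}$ whether $w\in L(\G)$. For $k\le1$, polynomial time suffices.
\end{theorem}

\begin{proof}
We compute the sets $\Tab(I)$ as described in Section~\ref{sec:automaton}. For each span~$I_0$ of length at least~2 and each small~$C_0$, we apply Lemma~\ref{lem:dp} to $\mathcal A(I_0,C_0)$, with the length bound of Lemma~\ref{lem:complete} and the radius bound of Lemma~\ref{lem:radius}. By Lemma~\ref{lem:sound}, a positive answer implies $I_0\vdash C_0$. By Lemmas \ref{lem:complete} and~\ref{lem:radius}, the answer is positive whenever some derivation ends in a binary rule. Closing under raising therefore gives $\Tab(I_0)$. We accept if the set for the whole string contains an initial atom. The automata and the length bound are polynomial in $n\,|\G|$. The radius is $O(\log n)$, and it is constant for $k\le1$.
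\end{proof}

\begin{theorem}
\label{thm:lower}
Let $\mathcal H$ be as in Definition~\ref{def:lexicon}. For instance, $\mathcal H$ may have all binary rules of degree at most~2 and both raising rules, without any restrictions.
\begin{enumerate}[label=(\roman*)]
\item $L(\mathcal H)$ is not multiple context-free.
\item Under ETH, there is $\epsilon>0$ such that $L(\mathcal H)$ cannot be recognized in time $O(n^{\epsilon\log n})$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), intersect $L(\mathcal H)$ with the regular set of strings $x^{\mathrm R}tc^\ell s$ with $x\in(a^+B^*b)^*ooe$. For every $m\ge1$ the intersection contains a string with $m$~letters~$b$: take $\rho=1$ and $y_j=1^{W_j}$ in~\eqref{eq:x} and apply Lemmas \ref{lem:merge} and~\ref{lem:derive}. Conversely, consider any string of the intersection with $m$~letters~$b$. By Lemmas \ref{lem:schedule} and~\ref{lem:gaps}(i), each block $a^+B^*b$ of~$x$ has at least $M-1$ letters from~$B$, where $M$ counts the letters from $B\cup\{o\}$ after it. So $M-1$ at least doubles with each block, and $|x|>2^m$. In a semilinear set with unboundedly many letters~$b$, some period contains a~$b$, and then the length grows only linearly with~$m$ along that period. Hence the Parikh image of the intersection is not semilinear.

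For (ii), the strings of Lemma~\ref{lem:sat} have $\log n=O(\sqrt\nu)$. A recognizer with time $O(n^{\epsilon\log n})$ thus decides satisfiability in time $2^{O(\epsilon\nu+\sqrt\nu)}$, where the hidden constant does not depend on~$\epsilon$. For small~$\epsilon$ this contradicts ETH.
\end{proof}

The equivalence of CCG and TAG therefore fails in the presence of type raising, already for strings. Type raising also gives a grammar formalism with languages of intermediate complexity.

\begin{corollary}
Every language generated by a CCG with type raising is in NP. Under ETH, none of them is NP-hard, and $L(\mathcal H)$ is not in~P.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:sound} and~\ref{lem:complete}, each of the polynomially many table entries is certified by the lexicon, by a raising, or by a run of polynomial length that uses earlier entries. An NP-hard language would give a quasi-polynomial algorithm for satisfiability by Theorem~\ref{thm:upper}. The last claim follows from Theorem~\ref{thm:lower}.
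\end{proof}

It remains to see that degree~2 is needed to go beyond TAG.

\begin{corollary}
Every 1-CCG with type raising generates a tree-adjoining language.
\end{corollary}

\begin{proof}
For $k=1$, alternative~(4) of Definition~\ref{def:F} appends nothing. So the register always holds a small category, which is its own signature, and the program can be read as a multiple context-free grammar. We use nonterminals $N_C$ for the tables, $T_{\tau,|,\sigma}$ for calls with $J=*$, and $P_{\tau,|,\sigma}$ for the other calls. Here $C$ and $\tau$ are small, and so is $\sigma$ in the case of~$T$. The nonterminals $P$ have dimension~2 and the others have dimension~1. Write $u\circ v$ for $uv$ or $vu$, according to the slash of the primary. With subscripts and side conditions taken from Definition~\ref{def:F}, the alternatives become
\begin{align*}
(1)\quad& P(u,v)\leftarrow T(u),N(v), & (2),(6)\quad& T(u)\leftarrow N(u),\\
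(3)\quad& T(u\circ v)\leftarrow P(u,v), & (5)\quad& P(u,v)\leftarrow P(v,u),\\
(4)\quad& T(u\circ u')\leftarrow T(u),T(u'), & (4)\quad& P(u\circ u',v)\leftarrow T(u),P(u',v).
\end{align*}
The main program adds productions $N(u\circ v)\leftarrow P(u,v)$ and $N(u)\leftarrow T(u)$. Raisings with small output add $N(u)\leftarrow N(u)$, and the lexicon adds terminal productions for~$N$.

All productions preserve the assertion of Lemma~\ref{lem:sound}, by the same proof. By Lemma~\ref{lem:complete} and induction on the length of the string, $N_C$ generates every string that derives~$C$. Replace each $P$ by two copies, one for each order of its components. Then no production permutes components, and each has at most one nonterminal of dimension~2 on its right-hand side. So the grammar is well-nested and has dimension~2.
\end{proof}

\section{Conclusion}

CCG with type raising and bounded composition can be recognized in time $n^{O(\log n)}$, and under ETH this bound is tight up to the constant in the exponent. In particular, it is then not mildly context-sensitive. Independently of ETH, it generates languages beyond all multiple context-free grammars as soon as composition of degree~2 is available. Neither effect depends on rule restrictions or on lexicon entries for the empty string, and neither is avoided by raising only atomic lexical categories.

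Our results do not cover the combination of type raising with substitution, which can duplicate arguments that are not small. The lower bound uses crossed composition and raisings $z\Rightarrow X/(X\bs z)$ in which $X$ has arbitrarily many arguments. We do not know what happens if only harmonic composition is allowed, nor whether the unrestricted rules with type raising generate all tree-adjoining languages.

\end{document}
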